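\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\f}{\mathfrak f}
\newcommand{\z}{\mathfrak z}
\newcommand{\D}{\mathfrak d}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\UV}{\mathrm{UV}}
\newcommand{\IR}{\mathrm{IR}}

\title{\large\bf A universal bound on the renormalization group flow\\
of Poisson--Lie deformed cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the two-dimensional field theories on deformed coset spaces $G/H$
that arise from Poisson--Lie T-duality. We take $G$ compact and semisimple,
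with any Poisson--Lie structure that is non-triangular on each simple factor.
For every subgroup $H$ and all couplings with a positive metric, we prove
that the one-loop flow becomes singular at a finite scale, both in the
ultraviolet and in the infrared. The ratio of the two scales obeys an explicit
bound that depends neither on $H$ nor on the initial couplings. No isometry or
integrability is assumed, and the antisymmetric tensor couplings are arbitrary.
The ultraviolet singularity persists when the model is coupled to any other
Poisson--Lie sector. As a consequence, we determine all semisimple doubles
whose ungauged models have a fixed point or an ultraviolet-complete trajectory.
\end{abstract}

\section{Introduction}

The $\sigma$-model on a compact symmetric space is asymptotically free, and one
would like to know which of its deformations still make sense at arbitrarily
high energies. A large family of deformations of coset spaces $G/H$ comes from
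Poisson--Lie T-duality \cite{KS}. These are the dressing cosets of \cite{KSdr},
which Sfetsos obtained in \cite{Sf} as limits of models on groups (see
\cite{Sq} for the relation between the two constructions). The renormalization
group (RG) flow was analysed in \cite{Sf} for a three-parameter model on $SU(2)$
and for its limit on $SU(2)/U(1)$. Neither has a fixed point, and fixed points
appeared only after an analytic continuation that makes the antisymmetric tensor
imaginary. The behaviour of the flow for general models was left open.

The general one-loop equations have since been derived, for groups in
\cite{VKS,SS,SST} and for cosets in \cite{SS,SV}. Their solutions are understood
mainly in families with few couplings, above all the integrable
$\eta$-deformations \cite{Kl02,DMV}. There a real deformation parameter is known
to give a singular ultraviolet (UV) behaviour \cite{SST15,DDT,AHPT,HLT}; see also
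\cite{Kl26}. However, the full space of couplings of a model on $G$ has dimension
$(\dim G)^2$, and such examples do not exclude UV-complete trajectories elsewhere
in it. On the mathematical side there is now a detailed theory of the
\emph{homogeneous} Ricci and generalized Ricci flows \cite{Bo,FLS,CYCN,CCZ}. It
covers the undeformed models, but requires a transitive group of symmetries,
which the deformed ones do not have. To our knowledge no result valid for all
couplings of the deformed models was available.

In this paper we give such a result. Let $G$ be compact and simple, let
$\lambda$ be the overall coupling, and let $\eta_0>0$ be the strength of the
Poisson--Lie structure, with long roots of length squared $2$. We will prove that
every one-loop trajectory with a positive metric, for every $H$, is confined
between two scales with
\begin{equation}\label{main0}
\ln\frac{\mu_\UV}{\mu_\IR}\ \le\ \frac{8\pi}{\lambda\,\eta_0}\ .
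\end{equation}
A duality-invariant scalar curvature diverges at both scales. Thus no choice of
couplings produces a fixed point or asymptotic freedom. The more precise bound
\eqref{main} holds for semisimple $G$.

In section 2 we describe the models, construct a duality-invariant function $F$
of their couplings and express its rate of change as a sum of squares. The
function is a sum of squared lengths, minimized over an orbit in the manner of
Kempf and Ness \cite{KN}. An energy of this type, built from lifts of Killing
vectors, was used for homogeneous flows in \cite{CYCN,CCZ}, and these are the
closest precedents for our method. Here there need be no Killing vectors, and it
is the deformation that drives the estimates. In section 3 we check our formulae
against the integrable examples and against \cite{Sf}. In section 4 we prove the
bound, show that the UV singularity cannot be removed by coupling to other
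sectors, and determine the semisimple doubles that have fixed points. Section 5
contains concluding remarks. Two computations are carried out in the appendices.

\section{General formulation}

In this section we first describe all the deformed cosets of a compact
semisimple group. We then recall the duality-invariant form of the flow and
construct the monotonic function on which the rest of the paper is based.

\subsection{The models and their couplings}

Let $\g$ be a compact semisimple Lie algebra of dimension $n$, and let $(\ ,\ )$
be minus its Killing form. In an orthonormal basis $u_a$ the structure constants
$c_{abc}=([u_a,u_b],u_c)$ are totally antisymmetric and obey
\begin{equation}\label{norm}
\sum_{b,c}c_{abc}^2=1\qquad\text{for each }a\ .
\end{equation}
By Whitehead's lemma, every Poisson--Lie structure on $G$ comes from an
antisymmetric operator $r$ on $\g$ with
\begin{equation}\label{cybe}
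[ru,rv]-r\big([ru,v]+[u,rv]\big)=\eta^2[u,v]\ ,
\end{equation}
where $\eta^2$ is a constant on each simple factor. These constants are
non-negative,\footnote{Contract \eqref{cybe} with the structure constants of one
factor and use \eqref{jac} below.} and the structure is called triangular when
they vanish. We assume $\eta>0$ on each factor and regard $\eta$ as an operator
on $\g$. The Drinfeld double is
\begin{equation}\label{double}
\D_1=\g\oplus j\g\ ,\qquad j^2=-\eta^2\ ,\qquad
\la u+jv,u'+jv'\ra=(u,v')+(v,u')\ ,
\end{equation}
with a $j$-linear bracket, and the dual algebra is $\tilde\g=(j+r)\g$. In other
words, $\D_1$ is the complexification of $\g$, and on each simple factor the
pairing is a real multiple of the imaginary part of the Killing form.

Let $\g=\h\oplus\m$ be the orthogonal splitting defined by a closed subgroup $H$,
which may be trivial. The models of \cite{Sf} have the action
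\begin{equation}\label{action}
S=\frac1{2\lambda}\int(E_1+\Pi_1)^{-1}_{\alpha\beta}\,L^\alpha_+L^\beta_-\ ,
\end{equation}
where Greek indices refer to $\m$, $L_\pm$ are the Maurer--Cartan forms, $\Pi_1$
is the $\m\m$ block of the Poisson bivector and $E_1$ is a constant matrix. We
always take its symmetric part to be positive. The action descends to $G/H$
provided that, for all indices $i$ in $\h$,
\begin{equation}\label{gauge}
\tilde f^{\alpha\beta}{}_i+f_{i\gamma}{}^\alpha E_1^{\gamma\beta}
+f_{i\gamma}{}^\beta E_1^{\alpha\gamma}=0\ .
\end{equation}
Here $f$ and $\tilde f$ are the structure constants of $\g$ and $\tilde\g$. In
our case $\tilde f^{\alpha\beta}{}_i=(u_\beta,[\ad u_i,r]u_\alpha)$. Regard $E_1$
as the operator $u_\alpha\mapsto E_1^{\alpha\beta}u_\beta$, and let $r_\m$ be the
$\m\m$ block of $r$. Then \eqref{gauge} says that $N=E_1+r_\m$ commutes with
$\ad\h$. Hence the couplings are exactly the invariant operators $N$ on $\m$ with
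positive symmetric part. Equivalently, they are the invariant maximal positive
subspaces
\begin{equation}\label{graph}
V_+=\{ju+Nu:\ u\in\m\}\ \subset\ \m\oplus j\m\simeq\h^\perp/\h\ ,
\end{equation}
where $\h^\perp$ is taken in $\D_1$.

\subsection{Duality-invariant form of the flow}

It is useful to work in greater generality. Let $\D$ be any real Lie algebra with
a non-degenerate invariant pairing $\la\ ,\ \ra$. Let $\f\subset\D$ be an
isotropic subalgebra whose adjoint action on $\D$ generates a relatively compact
group. A model is an $\f$-invariant orthogonal splitting
$\f^\perp/\f=V_+\oplus V_-$ into a positive and a negative subspace. We write
$u=u_++u_-$ and $\E u=u_+-u_-$. The form $\HH(u,v)=\la u,\E v\ra$ on $\f^\perp$
is non-negative and has kernel $\f$. The models \eqref{action} have $\D=\D_1$ and
$\f=\h$.

Choose an invariant complement $W$ of $\f$ in $\f^\perp$, regard $V_\pm$ as
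subspaces of $W$, and let $P_\pm$ be the orthogonal projectors of $\D$ onto
$V_\pm$. The result that we take from the literature (\cite{SV}, sections 3 and
5; see also \cite{Kl19,La}) is the following. Up to diffeomorphisms and gauge
transformations of the antisymmetric tensor, the one-loop flow of every
$\sigma$-model built from these data is
\begin{equation}\label{flow}
\begin{gathered}
\frac{d}{ds}\HH(u,u)=-\Phi(u)\ ,\qquad \Phi(u)=16\,\R(u_+,u_-)\ ,\\
\R(v,w)=-\tr\big(P_+\ad_v(1-P_+)\ad_w\big)\ .
\end{gathered}
\end{equation}
The tensor $\R$ represents the Ricci tensor with torsion, and \eqref{flow} is
normalized so that $\partial_s(G_{\mu\nu}+B_{\mu\nu})=-4R^-_{\mu\nu}$. In the
conventions of \cite{Sf},
\begin{equation}\label{time}
s=-\frac{\lambda}{8\pi}\ln\mu\ ,
\end{equation}
so that $s$ increases towards the infrared (IR). A trajectory will mean a maximal
solution of \eqref{flow} within the positive models just described. We denote its
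interval of existence by $(s_\UV,s_\IR)$, and call it UV-complete if
$s_\UV=-\infty$.

The flow is a gradient flow \cite{SV}. For an orthonormal basis $e_\alpha$ of
$V_+$ define the scalar curvature\footnote{In a duality frame with a dilaton
$\phi$, $2\cS$ is the combination
$R-\frac1{12}H_{\mu\nu\rho}H^{\mu\nu\rho}+4\nabla^2\phi-4(\nabla\phi)^2$.}
\begin{equation}
\cS=\frac12\sum\la[e_\alpha,e_\beta],[e_\alpha,e_\beta]\ra
-\frac13\sum\la[e_\alpha,e_\beta],e_\gamma\ra^2\ .
\end{equation}
Under $\delta e_\alpha=\varphi e_\alpha\in V_+^\perp$ it changes by
\begin{equation}\label{varS}
\delta\cS=2\sum\la[\varphi e_\alpha,e_\beta],(1-P_+)[e_\alpha,e_\beta]\ra
=2\sum\R(e_\alpha,\varphi e_\alpha)\ .
\end{equation}
This vanishes if $\varphi$ takes values in $\f$, because $[\f,V_+]\subset V_+$.
Hence $\cS$, and with it the flow, does not depend on the choice of $W$. The flow
\eqref{flow} corresponds to the map $\varphi:V_+\to V_-$ with
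$\la\varphi v,w\ra=-4\R(v,w)$, so that
\begin{equation}\label{grad}
\frac{d\cS}{ds}=\frac12|\varphi|^2\ge0\ ,
\end{equation}
where the norm is the Hilbert--Schmidt norm defined by $\HH$.

When $\f=0$ we will use, for operators on $\D$, the semi-norm and inner product
\begin{equation}
\|T\|=2\,|P_-TP_+|\ ,\qquad (T,T')=-4\tr(P_+T^\dagger P_-T')\ ,
\end{equation}
where $\dagger$ is the adjoint for $\la\ ,\ \ra$. In this notation
\begin{equation}\label{Phi}
\Phi(u)=\|\ad_{\E u}\|^2-\|\ad_u\|^2\ .
\end{equation}

\subsection{A monotonic function}

Suppose now that $\D=\D_1\oplus\D'$ is an orthogonal sum of ideals, with $\D_1$
as in \eqref{double} and $\D'$ arbitrary. The projection of $\f$ to $\D_1$
generates a relatively compact group, so it lies in some compact real form of
$\D_1$. We call the compact forms that contain it \emph{admissible}. Any of them
can play the role of $\g$ in \eqref{double}, and each lies in $\f^\perp$. We
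assume that $\f$ contains no simple factor of an admissible form, since the
corresponding factor of $\D_1$ would drop out of $\f^\perp/\f$. Define
\begin{equation}\label{F}
F=\min_{\g\ \text{admissible}}\ \sum_{a=1}^n\HH(u_a,u_a)\ ,
\end{equation}
where $u_a$ is an orthonormal basis of $\g$.

The minimum is attained. Indeed, fix an admissible $\g$ and let $\z$ be the
centralizer of $\f$ in $\g$. By the uniqueness of the polar decomposition, the
admissible forms are $e^{j\ad\xi}\g$ with $\xi\in\z$. The squared norms of the
$j\g$-components of the vectors $e^{j\ad\xi}u_a$ add up to
$\tr\big(\eta^{-2}\sinh^2(\eta|\ad\xi|)\big)$, which tends to infinity with
$\xi$. On $\D_1\cap\f^\perp$ the kernel of $\HH$ lies in $\g$, so the sum in
\eqref{F} tends to infinity as well. It follows that $F>0$.

Along a trajectory the forms $\HH(s)$ at nearby times differ by a factor
$e^{O(|s-s'|)}$, so $F$ is locally Lipschitz in $s$. Wherever
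$\dot F=dF/ds$ exists, it may be computed with the minimizing form held fixed.
Differential inequalities below are meant at these times. From now on $\g$
denotes a minimizing form, and we choose the basis so that
$\HH(u_a,u_b)=x_a\delta_{ab}$.

Consider first $\f=0$. Then
\begin{equation}\label{Eu}
\E u_a=x_a\,ju_a+p_a+p'_a\ ,\qquad p_a\in\g\ ,\quad p'_a\in\D'\ ,
\end{equation}
and stationarity of \eqref{F} under the variations $e^{j\ad\xi}$ reads
\begin{equation}\label{mom}
\sum_a[u_a,\E u_a]=\sum_a[u_a,p_a]=0\ .
\end{equation}
Let $\sigma$ be the operator equal to $1$ on $\g$, to $-1$ on $j\g$ and to $0$ on
$\D'$. Put
\begin{equation}
X_a=\ad_{u_a}\ ,\qquad Y_a=\ad_{\E u_a}\ ,\qquad T_a=Y_a+\sigma X_a\ .
\end{equation}
We claim that \eqref{mom} implies
\begin{equation}\label{key}
\sum_a\Phi(u_a)=\sum_a\|T_a\|^2+Z\ ,\qquad
Z=4\sum_{a,b}x_a\,\HH\big(\eta[u_a,u_b],\eta[u_a,u_b]\big)\ .
\end{equation}

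To prove this, note that $Y_a^\dagger=-Y_a$ and
$(\sigma X_a)^\dagger=\sigma X_a$. For operators with $Y^\dagger=-Y$ and
$U^\dagger=U$ we have $\tr(YU)=\tr(\E Y\E U)=0$, and therefore
\begin{equation}
(Y,U)=\tr\big((1+\E)Y(1-\E)U\big)=\tr\big(\E[Y,U]\big)\ .
\end{equation}
Since $\sigma j=-j\sigma$, \eqref{Eu} gives
$[Y_a,\sigma X_a]=\sigma\ad_{[p_a,u_a]}+2x_a\,j\sigma X_a^2$. The first term drops
out of the sum over $a$ by \eqref{mom}. We evaluate the trace of the second in
the basis $u_b,ju_b$, whose dual basis is $ju_b,u_b$. With the symmetric matrix
$k_{ab}=\HH(j[u_a,u_b],j[u_a,u_b])$, the result is
\begin{equation}\label{cross}
2\sum_a(Y_a,\sigma X_a)=-4\sum_{a,b}x_ak_{ab}-Z\ .
\end{equation}
Next, let $X'_a=\sum_b j[u_a,u_b]\,\la u_b,\cdot\ra$. Then
$X_a=X'_a-X_a'^\dagger$ and $\sigma X_a=-X'_a-X_a'^\dagger$. On the isotropic
subspaces $\g$ and $j\g$ we have $\HH(u_\pm,v_\pm)=\frac12\HH(u,v)$, so that
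$\|X'_a\|^2=\|X_a'^\dagger\|^2=\sum_bx_bk_{ab}$. Hence
\begin{equation}\label{par}
\|X_a\|^2+\|\sigma X_a\|^2=4\sum_bx_bk_{ab}\ .
\end{equation}
Finally, by \eqref{Phi},
$\Phi(u_a)=\|T_a\|^2-2(Y_a,\sigma X_a)-\|X_a\|^2-\|\sigma X_a\|^2$. The terms with
$k_{ab}$ in \eqref{cross} and \eqref{par} cancel in the sum, which proves
\eqref{key}.

We now estimate the squares. The vectors $(u_b)_\pm$ are orthogonal systems in
$V_\pm$, with squared lengths $x_b/2$. By Bessel's inequality, $\|T_a\|^2$ is at
least the sum over $b,c$ of $\la T_a(u_b+\E u_b),u_c-\E u_c\ra^2/(x_bx_c)$.
Keeping only the part of this matrix that is antisymmetric in $b,c$, we find
\begin{equation}\label{bessel}
\|T_a\|^2\ge\sum_{b,c}\frac{t_{abc}^2}{x_bx_c}\ ,\qquad
t_{abc}=(x_a-x_b-x_c)\,c_{abc}-\omega_{abc}\ ,
\end{equation}
where $\omega_{abc}=\la[\E u_a,\E u_b],\E u_c\ra$. Here $x_ac_{abc}-\omega_{abc}$
comes from $Y_a$, and the rest from $\sigma X_a$.

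The tensor $\omega$ is totally antisymmetric, and this allows us to eliminate it.
Fix three distinct indices and write $e_1=x_a+x_b+x_c$. Their six orderings
contribute
\begin{equation}\label{triple}
\frac{2}{x_ax_bx_c}\sum_{l\in\{a,b,c\}}x_l
\big((2x_l-e_1)c_{abc}-\omega_{abc}\big)^2\ \ge\ 8\,c_{abc}^2\,\Delta_{abc}
\end{equation}
to the sum of \eqref{bessel} over $a$. The right-hand side is the minimum over
$\omega_{abc}$, with
\begin{equation}\label{Delta}
\Delta_{abc}=\frac1{e_1}\left(\frac{(x_a-x_b)^2}{x_c}
+\frac{(x_b-x_c)^2}{x_a}+\frac{(x_c-x_a)^2}{x_b}\right).
\end{equation}

For $\f\ne0$ we undo the limit of \cite{Sf}. Let $\g_0=\g\cap\f$. In appendix A we
construct, at any given $s$, ungauged models $\E_\delta$, $\delta>0$, with the
following properties. They obey \eqref{mom}. Their form $\HH_\delta$ is block
diagonal on $\g$, equal to $\delta\,(\ ,\ )$ on $\g_0$ and to $\HH$ on the
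orthogonal complement of $\g_0$. On $\g_0$ we have $\omega_{abc}=O(\delta^3)$.
Lastly,
\begin{equation}\label{limit}
-\dot F=\lim_{\delta\to0}\sum_a\Phi_\delta(u_a)-C_0\ ,\qquad
C_0=\sum_{a,b,c\in\g_0}c_{abc}^2\le n\ .
\end{equation}
For three indices in $\g_0$ we have $t_{abc}^2/\delta^2\to c_{abc}^2$, so these
triples supply exactly $C_0$ in \eqref{bessel}. We conclude that
\begin{equation}\label{master}
-\dot F\ \ge\ \limsup_{\delta\to0}
\Big(8\sum_{a<b<c}{\!\!}'\ c_{abc}^2\,\Delta_{abc}+Z\Big)\ ,
\end{equation}
where the prime omits the triples that lie entirely in $\g_0$. For $\f=0$ the
same inequality holds with no limit.

\section{An explicit example}

In this section we evaluate \eqref{key} for the integrable $\eta$-models and
compare the result with \cite{Sf}. This checks the normalizations and shows how
close our bounds are to being optimal.

Let $G$ be simple and $N=1/x$ in \eqref{graph}, so that $\E u_a=x_a\,ju_a$. Then
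\eqref{mom} holds, $\omega_{abc}=-\eta^2x_ax_bx_c\,c_{abc}$, and \eqref{bessel} is
an equality. If $H$ is trivial, all $x_a$ equal $x$ and \eqref{key} gives
\begin{equation}\label{pcm}
-\dot x=(1-\eta^2x^2)^2+4\eta^2x^2=(1+\eta^2x^2)^2\ .
\end{equation}
If $G/H$ is an irreducible symmetric space, the triples that survive in
\eqref{limit} have one index in $\h$ and two in $\m$. Using
$\sum_{i\in\h}\sum_{b,c\in\m}c_{ibc}^2=\frac12\dim\m$ we get
\begin{equation}\label{sym}
-\dot x=2(1+\eta^2x^2)\ .
\end{equation}
These are the known flows of the two $\eta$-models, which close on the single
coupling $x$ \cite{SST15,HLT}. In both cases $x$ runs from infinity to zero in the
time
\begin{equation}\label{quarter}
s_\IR-s_\UV=\frac{\pi}{4\eta}\ .
\end{equation}

The $SU(2)/U(1)$ model of \cite{Sf} has two couplings $a$ and $b$. The Killing
form there is $-2\delta_{AB}$, which in our normalization means $\eta=2$ and, for
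$b=0$, $x=1/(2a)$. With \eqref{time}, equation \eqref{sym} becomes
\begin{equation}
\frac{da}{d\ln\mu}=-\frac{\lambda}{2\pi}(1+a^2)\ ,
\end{equation}
in agreement with eq.~(4.13) of \cite{Sf}. For $b\neq0$ the solution found there
has $a>0$ on an interval of $\ln\mu$ of length $\pi^2/\lambda$, which is again
\eqref{quarter}.

\section{Renormalization group flow}

In this section we prove that the finite range of scales seen above is a property
of all the models \eqref{action}. We treat the UV and the IR separately and then
combine the two estimates. At the end we discuss the doubles for which fixed
points do exist.

\subsection{Models with no fixed points}

\subsubsection{The ultraviolet}

Here we take $\g$ simple, while $\D'$ and $\f$ are arbitrary, as in section 2.3.
Let $\bar x=F/n$. We will show that \emph{any two times $s_0<s$ on a trajectory
obey}
\begin{equation}\label{UV}
s-s_0<\frac1\eta+\frac1{4\eta^2\,\bar x(s)}\ .
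\end{equation}
\emph{In particular, there is no fixed point and no UV-complete trajectory.}

Multiplying the pairing by $\eta$ replaces $(\eta,\bar x,s)$ by
$(1,\eta\bar x,\eta s)$, so we may set $\eta=1$. Then
$Z=8\sum_{a<b<c}c_{abc}^2\,e_2$, where $e_2=x_ax_b+x_bx_c+x_cx_a$. The cyclic sums
for one triple satisfy
\begin{equation}
\sum(x_a-x_b)^2=2(e_1^2-3e_2)\ ,\qquad
\sum x_c(x_a-x_b)^2=e_1e_2-9x_ax_bx_c\le e_1e_2\ .
\end{equation}
By the Cauchy--Schwarz inequality,
$\Delta_{abc}\ge4(e_1^2-3e_2)^2/(e_1^2e_2)$. Hence
\begin{equation}\label{conv}
\Delta_{abc}+e_2\ \ge\ \frac{4e_1^2}{e_2}+(36+e_1^2)\frac{e_2}{e_1^2}-24
\ \ge\ 4\sqrt{36+e_1^2}-24\ .
\end{equation}
The last expression is convex in $e_1$. It vanishes as $\delta\to0$ on the triples
omitted in \eqref{master}, so these may be restored. By \eqref{norm} the weights
$c_{abc}^2$, $a<b<c$, add up to $n/6$, and the weighted mean of $e_1$ tends to
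$3\bar x$. Jensen's inequality now gives
\begin{equation}\label{est1}
-\dot{\bar x}\ \ge\ 16\big(\sqrt{4+\bar x^2}-2\big)\ .
\end{equation}

This grows only linearly at large $\bar x$, which does not suffice to force a
singularity at finite $s$. In appendix B we use \eqref{mom} a second time to prove
that
\begin{equation}\label{est2}
z^3\le\Big(2z+\frac v4\Big)^2\Big(1+\frac{\sqrt v}4\Big)\ ,\qquad
z=1+\bar x\ ,\quad v=1-\dot{\bar x}\ .
\end{equation}
Suppose that $z\ge3^5=243$ and $v\le3z^{6/5}$. Then the right-hand side of
\eqref{est2}, divided by $z^3$, is at most
$(\frac23+\frac34)^2(\frac1{27}+\frac{\sqrt3}4)<0.95$, which is impossible.
Therefore
\begin{equation}\label{est3}
-\dot{\bar x}\ \ge\ 3z^{6/5}-1\ \ge\ 2.9\,z^{6/5}\qquad\text{for }\bar x\ge242\ .
\end{equation}

By \eqref{est1}, $\bar x$ is strictly decreasing. By \eqref{est3} it spends a time
of at most $5/(3\times2.9)<0.58$ above the value $242$. By \eqref{est1}, the time
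that it needs to fall from $242$ to a smaller value $\bar x$ is at most
\begin{equation}
\frac1{16}\left[\operatorname{arsinh}\frac y2
-\frac{\sqrt{4+y^2}+2}{y}\right]_{y=\bar x}^{y=242}
\le\frac{\operatorname{arsinh}121}{16}+\frac1{4\bar x}<0.35+\frac1{4\bar x}\ ,
\end{equation}
where we used $y\le\sqrt{4+y^2}\le2+y$. Adding the two times proves \eqref{UV}.

\subsubsection{The infrared}

We now return to the models \eqref{action}. Thus $\g$ is semisimple, $\D=\D_1$ and
$\f=\h$, and $\h$ contains no non-zero ideal of $\g$. We will show that
\begin{equation}\label{IR}
-\dot F\ \ge\ \frac34\ .
\end{equation}

Suppose first that $\h\ne0$. For a triple with one index $i$ in $\h$ and two
indices $b,c$ in $\m$, the first and third terms of \eqref{Delta} show that
$\liminf_{\delta\to0}\Delta_{ibc}\ge(x_b^3+x_c^3)/\big(x_bx_c(x_b+x_c)\big)\ge1$.
Hence \eqref{master} gives
\begin{equation}
-\dot F\ge4A\ ,\qquad A=-\sum_{i\in\h}\tr_\m\,(\ad u_i)^2\ .
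\end{equation}
If $\h$ has a centre, a central unit vector contributes $1$ to $A$. Otherwise let
$\h_1$ be a simple ideal of $\h$, with dual Coxeter number $h_1^\vee\ge2$. It acts
non-trivially on $\m$, since it is not an ideal of $\g$. The Dynkin index $I$ of
this action is therefore at least $1$, in the normalization where the adjoint
representation has index $2h_1^\vee$. Each unit vector of $\h_1$ contributes
$I/(I+2h_1^\vee)$ to $A$, and $\dim\h_1\ge2h_1^\vee-1$. Thus $A\ge3/5$, and
\eqref{IR} follows.

Suppose next that $\h=0$. Let $x_1$ be the smallest of the $x_a$ and put
$\rho=\sum_{b,c}c_{1bc}^2\,x_1/x_b\in(0,1]$. If the largest and smallest
eigenvalues in a triple are $x_{\max}$ and $x_{\min}$, then \eqref{Delta} gives
$\Delta\ge\frac12(1-x_{\min}/x_{\max})^2$. Keeping only the triples that contain
the index $1$, we obtain
\begin{equation}\label{IR1}
-\dot F\ \ge\ 2\sum_{b,c}c_{1bc}^2\Big(1-\frac{x_1}{x_b}\Big)^2\ \ge\ 2(1-\rho)^2\ .
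\end{equation}

For $\rho$ close to $1$ we need information about $\omega$. Write
$\E u_a=x_a(j+\beta)u_a$. The operator $\beta$ on $\g$ is antisymmetric, because
$\E\g$ is isotropic. Every antisymmetric $\beta$ satisfies
\begin{equation}\label{jac}
\sum_{a,b}\big([u_a,u_b],[\beta u_a,\beta u_b]\big)
=\frac12\Big|\sum_a[u_a,\beta u_a]\Big|^2\ge0\ .
\end{equation}
Indeed, the Jacobi identity says that the sum of
$([u_a,u_b],[\beta u_a,\beta u_b])$, $([u_b,\beta u_a],[u_a,\beta u_b])$ and
$([\beta u_a,u_a],[u_b,\beta u_b])$ vanishes. The first two have equal sums over
$a,b$, since $\sum\beta u_a\otimes u_a=-\sum u_a\otimes\beta u_a$.

Now $\omega_{abc}/(x_ax_bx_c)$ is the cyclic sum of $([\beta u_a,\beta u_b],u_c)$,
minus $(\eta^2[u_a,u_b],u_c)$. By \eqref{jac} its contraction with $c_{abc}$ is at
least $-\tr\eta^2$. Define
\begin{equation}
\Lambda=x_1^2\sum_{a,b,c}\frac{c_{abc}^2}{x_ax_b}\ \ge\ 2\rho\ ,
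\end{equation}
where the inequality follows by keeping the terms with $a=1$ or $b=1$. Then
\begin{equation}
x_1^2\sum_{a,b,c}\frac{c_{abc}\,t_{abc}}{x_ax_bx_c}\le-\Lambda+x_1^2\tr\eta^2\ .
\end{equation}
We insert in \eqref{bessel} the inequality $t^2\ge-2ty-y^2$, with
$y=c_{abc}x_1^2/x_a$ and $y^2\le c_{abc}^2x_1^2$. This gives
$\sum_a\|T_a\|^2\ge\Lambda-2x_1^2\tr\eta^2$. Since $Z\ge4x_1^2\tr\eta^2$, it
follows from \eqref{key} that
\begin{equation}\label{IR2}
-\dot F\ \ge\ \Lambda\ \ge\ 2\rho\ .
\end{equation}
We use \eqref{IR1} for $\rho\le3/8$ and \eqref{IR2} for $\rho\ge3/8$. This
completes the proof of \eqref{IR}.

\subsubsection{The range of scales}

Let $\eta$ now denote the smallest of its values on the simple factors of $\g$.
The function $F$ is the sum of the corresponding functions for these factors, and
\eqref{UV} applies to each of them, with the other factors playing the role of
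$\D'$. Take any time $s_0$ on a trajectory and any $x_*>0$. If the trajectory
reaches $s_1=s_0+1/\eta+1/(4\eta^2x_*)$, then \eqref{UV} gives $F(s_1)<nx_*$. Since
$F$ stays positive, \eqref{IR} allows a further time of at most $4nx_*/3$. The best
choice is $x_*=\sqrt3/(4\eta\sqrt n)$.

We have arrived at our main result. \emph{Let $G$ be compact and semisimple, with
a Poisson--Lie structure that is non-triangular on each simple factor. For every
closed subgroup $H$ with $\dim H<\dim G$, and every solution $E_1$ of
\eqref{gauge} with positive symmetric part, the one-loop trajectory of
\eqref{action} satisfies}
\begin{equation}\label{main}
s_\IR-s_\UV=\frac\lambda{8\pi}\ln\frac{\mu_\UV}{\mu_\IR}\ \le\
\frac1\eta\left(1+2\sqrt{\frac{\dim G}3}\,\right).
\end{equation}
The flow \eqref{flow} is duality-invariant, so the same bound holds for all the
dual models.

For simple $G$ with dual Coxeter number $h^\vee$, the Killing form is $2h^\vee$
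times the form for which long roots have length squared $2$. Passing to the latter
normalization in \eqref{double} gives $\eta=2h^\vee\eta_0$. The list of simple
algebras shows that $\dim G\le2(h^\vee)^2$. Hence
$1+2\sqrt{\dim G/3}\le2h^\vee$ for $h^\vee\ge3$, and this also holds for $SU(2)$.
That proves \eqref{main0}. For $SU(2)$, the bound \eqref{main} exceeds the value
\eqref{quarter} by the factor $12/\pi<4$.

The two ends of a trajectory are not artefacts of the parametrization of the
couplings. In fact,
\begin{equation}\label{blow}
\cS\to-\infty\quad\text{as}\quad s\to s_\UV\ ,\qquad\qquad
\cS\to+\infty\quad\text{as}\quad s\to s_\IR\ .
\end{equation}
The argument is standard (compare \cite{FLS}). If the monotonic function $\cS$ were
bounded near a finite endpoint, \eqref{grad} would make $|\varphi|^2$, and hence
$|\varphi|$, integrable there. The trajectory would then have finite length in the
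space of models. This space is a closed subset of the complete symmetric space
$O(p,q)/(O(p)\times O(q))$, where $(p,q)$ is the signature of $\f^\perp/\f$. So the
trajectory would converge and could be continued, contrary to its maximality. The
first limit in \eqref{blow} holds equally in the setting of section 4.1.1.

\subsection{Models with fixed points}

The obstruction \eqref{UV} turns out to be the only one when $\D$ is semisimple and
nothing is gauged. \emph{For such a double the following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{the flow \eqref{flow} has a fixed point;}
\item[(ii)] \emph{it has a UV-complete trajectory;}
\item[(iii)] \emph{$\D$ has no complex simple ideal on which the pairing is a real
multiple of the imaginary part of the complex Killing form.}
\end{enumerate}
Clearly (i) implies (ii), and (ii) implies (iii) by \eqref{UV}.

Assume (iii). The simple ideals of $\D$ are mutually orthogonal, so it suffices to
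find a fixed point on each. Note that $\R=0$ if $V_+$ or $V_-$ is a subalgebra,
since then one of the two off-diagonal blocks in \eqref{flow} vanishes. On an ideal
with simple complexification the pairing is a multiple of the Killing form, and the
two summands of a Cartan decomposition serve as $V_\pm$. On a complex ideal with
complex Killing form $\kappa$, the pairing is $\operatorname{Re}(\zeta\kappa)$, and
$\operatorname{Re}\zeta\ne0$ by (iii). It is then definite on a compact form $\g$.
On the orthogonal complement $i\bar\zeta\g$ it is definite with the opposite sign.
We take these two spaces as $V_\pm$. In each case one of $V_\pm$ is a subalgebra,
which proves (i).\footnote{Fixed points of this form are familiar from WZW models;
see \cite{La} for a systematic study of a class of conformal models on doubles. The
new implication is the one from (ii) to (iii).}

The assumption $\eta>0$ in section 4.1 cannot be dropped. For $\eta=0$, equations
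\eqref{pcm} and \eqref{sym} have solutions that extend to $s=-\infty$. For
$\eta^2<0$ they have the UV fixed point $x=1/|\eta|$, which for $SU(2)/U(1)$ is
that of the sausage model \cite{FOZ}. In the latter case \eqref{cybe} has no real
solution. This explains why an analytic continuation was needed to find fixed
points in \cite{Sf}: by \eqref{UV}, no enlargement of the space of real positive
couplings would have produced them.

\section{Concluding remarks}

We have extended the RG analysis of \cite{Sf} from particular models on $SU(2)$ and
$SU(2)/U(1)$ to all compact semisimple groups, all subgroups and all positive
couplings. A non-triangular Poisson--Lie deformation always confines the one-loop
flow to a finite range of scales, bounded by \eqref{main}. The wide perturbative
windows discussed in \cite{Sf} are compatible with this, but for simple $G$ they
can be wide only if $\lambda\eta_0$ is small.

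Our results concern the one-loop equations. The divergences \eqref{blow} signal the
failure of that approximation, and we have made no claim about the exact theory
beyond it. It would be interesting to see how $F$ behaves under the two-loop flow
\cite{HR}. We also do not know the best constant in \eqref{main}. Both families of
section 3 give $\pi/(4\eta)$ for every simple group, and one may ask whether any
trajectory lasts longer. Finally, the criterion of section 4.2 remains to be
extended to doubles that are not semisimple and to gauged models.

\appendix
\section{Proof of (\ref{limit})}

In this appendix we construct the models $\E_\delta$. The existence of the coset
limit of the beta-functions goes back to \cite{SS}. We need a version that is
adapted to the minimizing form $\g$.

The space $\g_0=\g\cap\f=\D_1\cap\f$ is an ideal of $\f$. Its orthogonal complement
$\m$ in $\g$ is $\f$-invariant, so we may choose $W\supset\m$. Write
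$W^\perp=\f\oplus\f^*$, with $\f^*$ invariant and isotropic. Choose an invariant
positive inner product on $\f$ that equals $(\ ,\ )$ on $\g_0$. Let $f_i$ be an
orthonormal basis of $\f$ that extends one of $\g_0$, and let $f^i$ be the dual
basis of $\f^*$. Define
\begin{equation}
\E_\delta|_W=\E\ ,\qquad \E_\delta f_i=\delta f^i\ ,\qquad
\E_\delta f^i=\delta^{-1}f_i\ .
\end{equation}
This is a positive model on $\D$ that commutes with $\ad\f$. The statements about
$\HH_\delta$ and $\omega$ made before \eqref{limit} are immediate.

We next verify \eqref{mom}. The vector $\xi=\sum_a[u_a,\E_\delta u_a]$ lies in $\g$,
as in \eqref{Eu}, and it is $\f$-invariant. Thus $\xi\in\z$, and
\begin{equation}
(\xi,\xi)=\la j\xi,\xi\ra=\sum_a\HH_\delta([j\xi,u_a],u_a)
=\sum_a\HH([j\xi,u_a],u_a)\ .
\end{equation}
In the last step we used that $[j\xi,u_a]$ vanishes for $u_a\in\g_0$ and lies in
$\f^\perp$ for $u_a\in\m$. The final sum is half the derivative of the sum in
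\eqref{F} along an admissible variation. It vanishes at the minimum, so $\xi=0$.

The projectors of $\E_\delta$ are $P_\pm+Q_\pm$, where, with $i$ summed,
\begin{equation}
2Q_\pm=f_i\la f^i,\cdot\ra+f^i\la f_i,\cdot\ra\pm\delta f^i\la f^i,\cdot\ra
\pm\delta^{-1}f_i\la f_i,\cdot\ra\ .
\end{equation}
Let $v\in V_+$ and $w\in V_-$. Since $[\f,v]\subset V_+$ and $[\f,w]\subset V_-$,
the terms with $\delta^{-1}$ drop out of the following traces, and we find
\begin{equation}\label{traces}
\begin{aligned}
\tr(P_+\ad_vQ_-\ad_w)&=-\tfrac12\la[w,f^i],[v,f_i]\ra+O(\delta)\ ,\\
\tr(Q_+\ad_vP_-\ad_w)&=-\tfrac12\la[v,f^i],[w,f_i]\ra+O(\delta)\ ,\\
\tr(Q_+\ad_vQ_-\ad_w)&=O(\delta^2)\ ,\\
\tr\big(P_+\ad_v(Q_++Q_-)\ad_w\big)&=-\la[w,f^i],[v,f_i]\ra\ .
\end{aligned}
\end{equation}
By the Jacobi identity, the two pairings that occur here differ by
$\pm\la[v,w],[f_i,f^i]\ra$. But $\sum_i[f_i,f^i]=0$. Indeed, its pairing with a
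vector $y$ is $\sum_i\la[y,f_i],f^i\ra$. This vanishes for $y\in W$ and for
$y\in\f^*$ because these spaces are invariant and orthogonal to $\f^*$. It vanishes
for $y\in\f$ because $\f$ is unimodular. Hence the first three lines of
\eqref{traces} add up to the fourth as $\delta\to0$. Since
$1-P_+=P_-+Q_++Q_-$, this shows that $\Phi_\delta(u)\to\Phi(u)$ for $u\in W$.

For $u=f_k\in\g_0$ we have $\|\ad_u\|=0$ by invariance, while
$\E_\delta u=\delta f^k$. Only the product of the two $\delta^{-1}$ terms of $Q_\pm$
survives in \eqref{Phi}, so that
\begin{equation}
\Phi_\delta(f_k)\ \to\ \sum_{i,l}\la f^k,[f_i,f_l]\ra^2=\sum_{b,c\in\g_0}c_{kbc}^2\ .
\end{equation}
The last equality holds because $\g_0$ and its orthogonal complement in $\f$ are
commuting ideals. As $-\dot F=\sum_{u_a\in\m}\Phi(u_a)$, we obtain \eqref{limit}.

\section{Proof of (\ref{est2})}

In this appendix $\eta=1$. We first take $\f=0$ and use only the condition
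\eqref{mom}. All matrices refer to the basis $u_a,ju_a$ of $\D_1$. Let $M$ and
$\Omega$ be the matrices of $\HH$ and of $\la\ ,\ \ra$ on $\D_1$, and put
\begin{equation}
\Gamma=(1+M)^{-1}\ ,\qquad B_a=jX_a\ ,\qquad K_a=\Gamma B_a\Gamma\ ,\qquad
D_a=\tr\big((1-\Gamma)B_a\Gamma B_a\big)\ .
\end{equation}
The matrix $B_a$ is symmetric and $\tr B_a^2=2$. Note that $\Omega^2=1$,
$\Omega\sigma=j$ and $\Omega j\Omega=-j$, and that the $\D_1$-component of $\E u$ is
$\Omega Mu$ for $u\in\D_1$.

Let $\Theta_a$ be the symmetric part of the bilinear form
$\la T_a(u+\E u),v-\E v\ra$ on $\D_1$. The operator $Y_a$ contributes
$-\HH(u,Y_av)-\HH(Y_au,v)$ to it, and acts on $\D_1$ as $\ad_{p_a}+x_aB_a$. The
operator $\sigma X_a$ contributes $\la\sigma X_au,v\ra-\la\sigma X_a\E u,\E v\ra$.
Hence
\begin{equation}
\Theta_a=-[M,\ad_{p_a}]-x_a(MB_a+B_aM)+B_a+MB_aM\ .
\end{equation}
We take the trace with $K_a$ and use $\Gamma M=1-\Gamma$. The commutator gives
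$-\tr(\Gamma j\ad_{[u_a,p_a]})$, whose sum over $a$ vanishes by \eqref{mom}. The
second term gives $-2x_aD_a$. The last two give $\tr B_a^2-2D_a$. Therefore
\begin{equation}\label{sumrule}
\sum_a\tr(\Theta_aK_a)=2n-2\sum_a(1+x_a)D_a\ .
\end{equation}

To bound the left-hand side, note that the projections of our basis to $V_\pm$ have
the Gram matrices $M_\pm=\frac12(M\pm\Omega)\ge0$. The Cauchy--Schwarz inequality
gives $|\tr(\Theta_aK_a)|\le2\|T_a\|\,\big(\tr K_aM_+K_aM_-\big)^{1/2}$. Since
$M=M_++M_-$ and $0\le\Gamma M\Gamma\le\frac14$,
\begin{equation}
2\tr(K_aM_+K_aM_-)\le\tr(K_aMK_aM)\le\tfrac1{16}\tr B_a^2=\tfrac18\ .
\end{equation}
Thus $|\tr(\Theta_aK_a)|\le\frac12\|T_a\|$. With $\tau^2=\frac1n\sum_a\|T_a\|^2$,
\eqref{sumrule} implies
\begin{equation}\label{up}
\frac1n\sum_a(1+x_a)D_a\le1+\frac\tau4\ .
\end{equation}

We next bound $D_a$ from below. Let $\Gamma_0$ be the diagonal matrix with entries
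$1/(1+x_b)$ on $\g$ and $0$ on $j\g$. The inverse of a positive matrix dominates the
inverse of a diagonal block extended by zero, so $\Gamma\ge\Gamma_0$. The inequality
$\la u,v\ra^2\le\HH(u,u)\HH(v,v)$ gives $M^{-1}\le\Omega M\Omega$. Hence
\begin{equation}
1-\Gamma=(1+M^{-1})^{-1}\ge\Omega\Gamma\Omega\ge\Omega\Gamma_0\Omega\ .
\end{equation}
Using \eqref{norm} and Jensen's inequality, we obtain
\begin{equation}\label{low}
D_a\ge\sum_{b,c}\frac{c_{abc}^2}{(1+x_b)(1+x_c)}\ge\frac1{(1+y_a)^2}\ ,\qquad
y_a=\sum_{b,c}c_{abc}^2\,x_b\ .
\end{equation}

Let $\bar x$ be the mean of the $x_a$. The mean of the $y_a$ is also $\bar x$, and
the mean of $x_ay_a$ is $Z/(4n)$. By H\"older's inequality, \eqref{up} and
\eqref{low},
\begin{equation}
(1+\bar x)^3\le\Big(\frac1n\sum_a(1+x_a)(1+y_a)\Big)^2\
\frac1n\sum_a\frac{1+x_a}{(1+y_a)^2}
\le\Big(1+2\bar x+\frac Z{4n}\Big)^2\Big(1+\frac\tau4\Big)\ .
\end{equation}
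By \eqref{key}, both $\tau^2$ and $Z/n$ are at most $\frac1n\sum_a\Phi(u_a)$. For
$\f=0$ this quantity equals $-\dot{\bar x}$. For $\f\ne0$ we apply the inequality to
$\E_\delta$ and let $\delta\to0$. By \eqref{limit}, the same quantity then tends to
$-\dot{\bar x}+C_0/n\le1-\dot{\bar x}$. In both cases \eqref{est2} follows.

\end{document}
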